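\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sg}{sg}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Habiro-type series, false theta functions, and the $q$-Pascal rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsusaka split each of five families of Habiro-type series into two halves and computed the radial limits of the first half. For the unified WRT invariant of $\Sigma(2,3,6p-1)$, these limits are the values of the series at roots of unity. We give a short proof of his theorem from one polynomial identity, obtained by summing the $q$-Pascal rule $L$ times. Letting $L\to\infty$ produces the two halves and shows that the first is exactly a one-dimensional false theta function. Taking $L$ to be the order of a root of unity produces the value there, including the factor $1/2$. We also prove that for $p\ge2$ the second half diverges at every root of unity.
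\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Witten--Reshetikhin--Turaev (WRT) invariants of a $3$-manifold are complex numbers indexed by roots of unity. For an integral homology sphere, Habiro~\cite{Habiro} showed that they are the values of a single series which terminates at every root of unity. The standard example is the Poincar\'e sphere $\Sigma(2,3,5)$. After an elementary normalization, its series is
\[
 H(q)=\sum_{n\ge0}q^n(q^n)_n,\qquad (x)_n=\prod_{j=0}^{n-1}(1-xq^j).
\]
Lawrence and Zagier~\cite{LZ} had obtained the same invariants from the radial limits of a false theta function. The series $H(q)$ also converges for $|q|<1$, where Hikami~\cite{Hikami07} expressed it by that false theta function. Comparing these results at a root of unity $\zeta$ gives
\begin{equation}\label{half}
 H(\zeta)=\frac12\lim_{t\to0+}H(\zeta e^{-t}).
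\end{equation}

Matsusaka~\cite{Matsusaka} placed $H(q)$ in one of five infinite families, which also include the unified WRT invariants of the Brieskorn spheres $\Sigma(2,3,6p-1)$. He wrote these series as sums of two halves, of which in general only the first has radial limits. For $H(q)$ the halves are equal, and this accounts for \eqref{half}. Our purpose is to give a simpler proof of his theorem.

\subsection{Main results}

Fix $p\ge1$ and put $D=6p-1$. For $\tau$ in the upper half-plane we write $q^r=e^{2\pi ir\tau}$ and $\eta(\tau)=q^{1/24}(q)_\infty$. We set $1/(q)_n=0$ for $n<0$, so that the polynomial $\qb Lm=(q)_L/((q)_m(q)_{L-m})$ is defined for all $L\ge0$ and $m\in\Z$.

\begin{definition}\label{def}
For $n\ge0$ and $\sigma\in\{0,1\}$, let
\[
 S_n^{(\sigma)}=\sum_{n=s_p\ge\cdots\ge s_1\ge0}\ \prod_{i=1}^{p-1}q^{s_i(s_i+\sigma)}\qb{s_{i+1}}{s_i}.
\]
For $1\le k\le5$, the \emph{Habiro-type series} is $H_p^{(k)}(q)=\sum_{n\ge0}h_n$. The polynomials $h_n$ and the parameters attached to the series are as follows.
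\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c||l|c|c|c|c}
k&\quad h_n&(m_1,m_2)&2D(\mu_1,\mu_2)&e_k&\ell_k\\\hline\hline
1&q^n(q^{n+1})_{n+1}S_n^{(1)}&(2p+1,5)&(6p-7,6p+3)&(6p+5)^2&1\\
2&q^n(q^{n})_{n}S_n^{(0)}&(1,1)&(1,2p-1)&1&p\\
3&q^{2n}(q^{n+1})_{n}S_n^{(1)}&(2p+3,3)&(6p+3,2p-3)&36p^2+84p+1&2p-1\\
4&q^n(q^{n+1})_{n}S_n^{(1)}&(2p+1,1)&(6p+1,-2p-1)&(6p+1)^2&2p\\
5&q^n(q^{n+1})_{n}S_n^{(0)}&(1,3)&(-3,6p+1)&48p+1&3p-1
\end{array}
\]
\end{definition}

Let $A=\left(\begin{smallmatrix}2p+1&2\\2&3\end{smallmatrix}\right)$ and $Q(\bm x)=\frac12\bm x^TA\bm x$, a positive definite form. The vector $\bm\mu=(\mu_1,\mu_2)^T$ in the table is $\frac12A^{-1}(m_1,m_2)^T$. Let $\bm c_1$ and $\bm c_2$ be positive multiples of $(3,-2)^T$ and $(-2,2p+1)^T$. Matsusaka's two halves are
\[
 F_j(q)=\frac{q^{-\frac{e_k}{24D}}}{2\eta(\tau)}\sum_{\bm\varepsilon\in\{0,1\}^2}(-1)^{\varepsilon_1+\varepsilon_2}\,\widetilde\theta^{(2)}_{\bm\mu+\bm\varepsilon,\bm c_j}(\tau),
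 \qquad
 \widetilde\theta^{(2)}_{\bm\mu,\bm c}(\tau)=\sum_{\bm n\in2\Z^2+\bm\mu}\sgn(\bm n^TA\bm c)\,q^{Q(\bm n)},
\]
for $j=1,2$. For $0<\ell<D$, Hikami's false theta function~\cite{Hikami05} is
\[
 \widetilde\Phi^{(1,1,\ell)}_{(2,3,D)}(\tau)=\frac12\sum_{n\in\Z}\sgn(n)\chi(n)q^{\frac{n^2}{24D}}.
\]
Here $\chi(n)=-\epsilon_1\epsilon_2\epsilon_3$ if $n\equiv D(6+3\epsilon_1+2\epsilon_2)+6\ell\epsilon_3\pmod{12D}$ with $\epsilon_i\in\{\pm1\}$, and $\chi(n)=0$ for all other $n$.

\begin{theorem}\label{main}
Let $p\ge1$ and $1\le k\le5$, and let $\zeta$ be any root of unity.
\begin{enumerate}
\item[(i)] For $0<|q|<1$ we have $H_p^{(k)}(q)=F_1(q)+F_2(q)$, except that $q^{-1}$ must be subtracted from the right side when $(p,k)=(1,1)$ or $(1,3)$.
\item[(ii)] On the whole upper half-plane,
\[
 F_1(q)=-\frac12\,q^{-\frac{e_k}{24D}}\,\widetilde\Phi^{(1,1,\ell_k)}_{(2,3,D)}(\tau).
\]
\item[(iii)] We have $\lim_{t\to0+}F_1(\zeta e^{-t})=H_p^{(k)}(\zeta)$, except that $\zeta^{-1}$ must be added to the right side when $(p,k)=(1,1)$.
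\item[(iv)] If $p=1$, then $F_2=F_1$. If $p\ge2$, then $|F_2(\zeta e^{-t})|\to\infty$ as $t\to0+$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{Matsusaka} and its precise forms \cite[Theorems 3.15 and 3.21]{Matsusaka}. There, (ii) is proved in the limit $\tau\to1/N$, and (iii) is obtained for $k=1$, $p\ge2$ and $\zeta=e^{2\pi i/N}$. The correction $q^{-1}$ is suggested without proof, and $F_2$ is said to diverge in general. The case $(p,k)=(1,2)$ of the theorem gives \eqref{half}.

Our proof rests on the finite identity \eqref{key} below, which has a telescoping part, a boundary term at $0$, and a boundary term at $L$. The term at $0$ gives the first half. The term at $L$ gives the second half when $L\to\infty$, but sums to zero when $q$ is a root of unity of order $L$. Parts (i)--(iii) use only the textbook formulas \eqref{pascal}--\eqref{euler}. Part (iv), which the others do not depend on, also uses Poisson summation and a standard asymptotic expansion.

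We now compare this with earlier work. Following Hikami~\cite{Hikami07}, Matsusaka derives Hecke-type formulas from Bailey chains and a transformation of Fine, with a separate rearrangement for each family. He then decomposes the two-dimensional false theta functions and finds their limits by modular transformations and Gauss sums. The equality with $H_p^{(1)}(\zeta)$ comes from topology, since both sides compute a WRT invariant.

Two of these steps have been revisited since. Mortenson~\cite{Mortenson} gave a short and general proof of the decomposition. His examples exhibit the factor $(q)_\infty$ whose cancellation underlies (ii). Lovejoy, Osburn and Storzer~\cite{LOS} proved, without topology, that $H_p^{(k)}(\zeta)$ is the radial limit of the right side of (ii), with the same correction for $(p,k)=(1,1)$. Their theorem covers all roots of unity, settles conjectures of Hikami, and includes five further families that we do not consider. They use a different Bailey pair for each family, followed by relations between incomplete quadratic Gauss sums. Thus what we offer in (i)--(iii) is the proof: one identity replaces Fine's transformation, the decomposition, the modular transformations, and the separate arguments at roots of unity.

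The ingredients have known sources. Proposition~\ref{chain} is the Bailey chain step of \cite{Hikami07,Matsusaka}, which we reprove in the bilateral style of Bressoud~\cite{Bressoud} and Paule~\cite{Paule}; see also Andrews~\cite{Andrews84}. Lemma~\ref{dyson} is a polynomial form of the recurrence in Dyson's proof of the pentagonal number theorem~\cite{Dyson}. For $c\ge1$ it is due to Berkovich and Garvan~\cite[(2.5), (2.7)]{BG}. We need it for all integers $c$, because the false theta function comes from $c=-1,-2$. The general idea of an identity with a term that disappears at roots of unity is familiar from Zagier~\cite{Zagier}.

Section~\ref{s2} establishes the finite identity and lets $L\to\infty$. Section~\ref{s3} proves the four parts of Theorem~\ref{main} in order.

\section{Finite Hecke-type formulas}\label{s2}

In this section we bring the five families into a common form and apply the $q$-Pascal rule to it. Fix $k$. Since $m_1$ and $m_2$ are odd, we may write $m_1=2u+1$ and $m_2=2d+3$. Then
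\[
 (u,d)=(p,1),\ (0,-1),\ (p+1,0),\ (p,-1),\ (0,0)\qquad\text{for }k=1,\dots,5.
\]
For $a,b\in\Z$, put
\[
 w(a,b)=(-1)^{a+b}q^{Q(a,b)+\frac{m_1a+m_2b}{2}}
 =(-1)^{a+b}q^{\binom a2+\binom b2+pa^2+2ab+b^2+(u+1)a+(d+2)b}.
\]
We take the following classical formulas as known \cite[Sections 1.3 and 3.3]{AndrewsBook}:
\begin{gather}
 \qb{L+1}{m}-\qb{L}{m-1}=q^m\qb Lm,\qquad \qb{L+1}m-\qb Lm=q^{L+1-m}\qb L{m-1},\label{pascal}\\
 \sum_{a\in\Z}(-1)^aq^{\binom a2}\qb{n+m}{n-a}x^a=(x)_n(q/x)_m\qquad(n,m\ge0),\label{binomial}\\
 \frac1{(q)_i(q)_j}=\sum_{r\ge0}\frac{q^{(i-r)(j-r)}}{(q)_r(q)_{i-r}(q)_{j-r}}\qquad(i,j\in\Z),\label{vandermonde}\\
 (q)_\infty=\sum_{j\in\Z}(-1)^jq^{j(3j+1)/2}.\label{euler}
\end{gather}
They are the $q$-Pascal rules, the $q$-binomial theorem, a limit of the $q$-Vandermonde sum, and Euler's pentagonal number theorem. To get \eqref{vandermonde}, let $L\to\infty$ in $\qb{i+L}j=\sum_rq^{(i-r)(j-r)}\qb ir\qb L{j-r}$. If $i$ or $j$ is negative, \eqref{vandermonde} reads $0=0$.

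\subsection{Bailey chains}

\begin{proposition}\label{chain}
If $2n+d\ge0$, then
\[
 h_n=\sum_{a\in\Z}w(a,0)\,q^{n-a}\qb{2n+d}{n-a}.
\]
\end{proposition}

\begin{proof}
The right side is $q^n(q)_{2n+d}B_n^p(u,d)$, where
\[
 B_n^p(v,\sigma)=\sum_{a\in\Z}\frac{(-1)^aq^{\binom a2+pa^2+va}}{(q)_{n-a}(q)_{n+a+\sigma}}.
\]
First let $\sigma\in\{0,1\}$. Formula \eqref{vandermonde} with $(i,j,r)=(n-a,n+a+\sigma,n-s)$ says that
\[
 \frac{q^{a(a+\sigma)}}{(q)_{n-a}(q)_{n+a+\sigma}}=\sum_{s=0}^n\frac{q^{s(s+\sigma)}}{(q)_{n-s}}\cdot\frac1{(q)_{s-a}(q)_{s+a+\sigma}}.
\]
Hence $B_n^p(p\sigma,\sigma)=\sum_{s=0}^nq^{s(s+\sigma)}B_s^{p-1}((p-1)\sigma,\sigma)/(q)_{n-s}$. By \eqref{binomial} at $x=1$ we have $B_n^0(0,\sigma)=\delta_{n,0}$, so iteration gives $B_n^p(p\sigma,\sigma)=S_n^{(\sigma)}/(q)_n$. This settles $k=1$ and $k=5$.

Now write $B=B_n^p$. The substitutions $a\mapsto-a$ for $\sigma=0$ and $a\mapsto-1-a$ for $\sigma=1$ give
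\[
 B(1,0)=B(0,0),\qquad B(p+1,1)=0,\qquad B(p+2,1)=-q^{-1}B(p,1).
\]
Also $B(v,\sigma-1)=B(v,\sigma)-q^{n+\sigma}B(v+1,\sigma)$, because $1/(q)_{m-1}=(1-q^m)/(q)_m$ for all $m\in\Z$. Therefore $B(p,0)=B(p,1)$ and
\[
 B(0,-1)=(1-q^n)B(0,0),\quad B(p+1,0)=q^nB(p,1),\quad B(p,-1)=(1-q^{2n})B(p,1).
\]
Multiplied by $q^n(q)_{2n+d}$, these are the cases $k=2,3,4$.
\end{proof}

\subsection{Summing the \texorpdfstring{$q$}{q}-Pascal rule}

For $L\ge0$ and $c\in\Z$, define the polynomials
\[
 G_L(c)=\sum_{\substack{m\ge0\\0\le2m+c<L}}q^m\qb{2m+c}m,\qquad P_L(c)=\qb{L}{\lfloor(L-c-1)/2\rfloor}.
\]
For fixed $L$, both vanish for all but finitely many $c$.

\begin{lemma}\label{dyson}
We have $G_L(c)+q^{c+3}G_L(c+3)=P_L(c)-P_0(c)$.
\end{lemma}

\begin{proof}
Both sides vanish for $L=0$. When $L$ is replaced by $L+1$, the left side increases by $q^m\qb Lm$ if $L-c=2m$, and by $q^{m+c+2}\qb L{m-1}=q^{L+1-m}\qb L{m-1}$ if $L-c=2m+1$. By \eqref{pascal}, this is $P_{L+1}(c)-P_L(c)$ in both cases.
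\end{proof}

We use the lemma with $c=2a+3b+d$, for which $w(a,b+1)=-q^{c+3}w(a,b)$. For each $b$, let
\[
 a_b=\lfloor-(3b+d+1)/2\rfloor
\]
be the unique integer $a$ with $c\in\{-1,-2\}$. Thus $P_0(c)=\delta_{a,a_b}$. Put $T_L(a,b)=w(a,b)G_L(2a+3b+d)$. Multiplying the lemma by $w(a,b)$, we get our main identity
\begin{equation}\label{key}
 w(a,b)P_L(2a+3b+d)=T_L(a,b)-T_L(a,b+1)+\delta_{a,a_b}w(a,b).
\end{equation}
Proposition~\ref{chain}, with $m=n-a$, identifies the row $b=0$:
\begin{equation}\label{partial}
 \sum_{\substack{n\ge0\\2n+d<L}}h_n=\delta_{d,-1}+\sum_{a\in\Z}T_L(a,0).
\end{equation}
Here $\delta_{d,-1}$ accounts for the term $h_0=1$, which the proposition omits when $d=-1$. Both \eqref{key} and \eqref{partial} are identities in $\Z[q,q^{-1}]$.

\subsection{Hecke-type expansions in the unit disc}

Let $\sg(j)=1$ for $j\ge0$ and $\sg(j)=-1$ for $j<0$, and put
\[
 E_1(q)=\frac1{2(q)_\infty}\sum_{a,b\in\Z}\sg(a)w(a,b),\qquad E_2(q)=\frac1{2(q)_\infty}\sum_{a,b\in\Z}\sg(b)w(a,b).
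\]

\begin{theorem}\label{hecke}
For $0<|q|<1$ we have $H_p^{(k)}(q)=E_1(q)+E_2(q)$ and
\begin{equation}\label{E1}
 E_1(q)=\delta_{d,-1}-\frac12\sum_{b\in\Z}\sg(b)w(a_b,b).
\end{equation}
\end{theorem}

\begin{proof}
A $q$-binomial coefficient is the generating function of a set of partitions, so its modulus is at most $\prod_{j\ge1}(1-|q|^j)^{-1}$. Hence $G_L(c)$ converges as $L\to\infty$ and is bounded uniformly in $L$ and $c$. Since $\sum|w(a,b)|<\infty$, we may let $L\to\infty$ in \eqref{key} and \eqref{partial}, and all sums below converge absolutely. As $P_L(c)\to1/(q)_\infty$, we obtain
\begin{equation}\label{keyinf}
 \frac{w(a,b)}{(q)_\infty}=T_\infty(a,b)-T_\infty(a,b+1)+\delta_{a,a_b}w(a,b).
\end{equation}

Multiply \eqref{keyinf} by a bounded function $f(a)$ and sum. The terms $T_\infty$ cancel, leaving
\begin{equation}\label{collapse}
 \frac1{(q)_\infty}\sum_{a,b\in\Z}f(a)w(a,b)=\sum_{b\in\Z}f(a_b)w(a_b,b).
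\end{equation}
Now $a_b\ge0$ exactly when $3b+d+1\le0$. So $\sg(a_b)=-\sg(b)$, unless $d=-1$ and $b=0$, in which case $a_0=0$ and $w(0,0)=1$. Taking $f=\frac12\sg$ proves \eqref{E1}.

Next multiply \eqref{keyinf} by $\frac12\sg(b)$ and sum. This time the row $b=0$ survives, and \eqref{partial} and \eqref{E1} give
\[
 E_2(q)=\sum_{a\in\Z}T_\infty(a,0)+\frac12\sum_{b\in\Z}\sg(b)w(a_b,b)=H_p^{(k)}(q)-E_1(q).\qedhere
\]
\end{proof}

\section{False theta functions and their limits}\label{s3}

We first translate Theorem~\ref{hecke} into the notation of Theorem~\ref{main}. We then return to \eqref{key} at a root of unity, and finally study the second half.

\subsection{The two halves}

We have $w(a,b)=(-1)^{a+b}q^{Q(a+\mu_1,b+\mu_2)-Q(\bm\mu)}$ and
\begin{equation}\label{square}
 Q(x,y)=\frac{(4x+6y)^2}{24}+\frac{(2Dx)^2}{24D}.
\end{equation}
Here $4\mu_1+6\mu_2=m_2$, and each row of the table satisfies $e_k=(2D\mu_1)^2+D(m_2^2-1)$. So $Q(\bm\mu)=\frac1{24}+\frac{e_k}{24D}$. Since $A\bm c_1$ and $A\bm c_2$ are positive multiples of the standard basis vectors, the definition of the halves becomes
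\begin{equation}\label{F}
 F_1(q)=\frac1{2(q)_\infty}\sum_{a,b\in\Z}\sgn(a+\mu_1)w(a,b),\qquad
 F_2(q)=\frac1{2(q)_\infty}\sum_{a,b\in\Z}\sgn(b+\mu_2)w(a,b).
\end{equation}

\begin{lemma}\label{EF}
We have $F_j=E_j$, except that $F_1=E_1+q^{-1}$ for $(p,k)=(1,1)$ and $F_2=E_2+q^{-1}$ for $(p,k)=(1,3)$.
\end{lemma}

\begin{proof}
The table shows that $0<|\mu_j|<1$. If $\mu_j>0$, the sums for $F_j$ and $E_j$ agree term by term. If $\mu_j<0$, then $(q)_\infty(E_j-F_j)$ equals $\sum_bw(0,b)$ for $j=1$, and $\sum_aw(a,0)$ for $j=2$. This happens in four cases. For $(k,j)=(5,1)$ and $(4,2)$, the sum is $\sum_n(-1)^nq^{Mn(n+1)/2}$ with $M=3$ or $2p+1$, and it vanishes by $n\mapsto-1-n$. In the two stated exceptions it is $\sum_n(-1)^nq^{n(3n+5)/2}$, which equals $-q^{-1}(q)_\infty$ by the same substitution and \eqref{euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(i) and (ii)]
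Part (i) is Theorem~\ref{hecke} combined with Lemma~\ref{EF}. For (ii), put
\[
 \Psi_\ell=\sum_{\gcd(j,6)=1}\left(\frac{12}j\right)\sgn(Dj+6\ell)\,q^{\frac{(Dj+6\ell)^2}{24D}},\qquad\text{where}\quad\left(\frac{12}{6s\pm1}\right)=(-1)^s.
\]
The substitution $j\mapsto-j-6$ shows that $\Psi_{D-\ell}=\Psi_\ell$. In the definition of $\widetilde\Phi$, the map $n\mapsto-n$ matches the terms with $\epsilon_3=-1$ to those with $\epsilon_3=1$. Moreover $j=6+3\epsilon_1+2\epsilon_2$ runs over $1,5,7,11$, with $\left(\frac{12}j\right)=\epsilon_1\epsilon_2$. Hence $\widetilde\Phi^{(1,1,\ell)}_{(2,3,D)}=-\Psi_\ell$.

By \eqref{collapse} and \eqref{F}, $2F_1$ is the sum of $\sgn(a+\mu_1)w(a,b)$ over the points with $a=a_b$. These are the points at which $\epsilon=4a+6b+m_2$ equals $\pm1$. Since $(a,b)\mapsto(a+b,2a+3b)$ is unimodular, they correspond bijectively to the integers
\[
 j=6(a+b)-\epsilon=2a-m_2
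\]
prime to $6$, and $(-1)^{a+b}=\left(\frac{12}j\right)$. From $2D\mu_1=3m_1-2m_2$ we get
\[
 2D(a+\mu_1)=Dj+6\lambda,\qquad\lambda=\frac{m_1+(2p-1)m_2}2.
\]
So \eqref{square} gives $Q(a+\mu_1,b+\mu_2)=\frac1{24}+\frac{(Dj+6\lambda)^2}{24D}$, and $2F_1=q^{-e_k/(24D)}\Psi_\lambda$. For $k=1,\dots,5$ we have $\lambda=6p-2,\ p,\ 4p,\ 2p,\ 3p-1$. In each case this is $\ell_k$ or $D-\ell_k$.
\end{proof}

\subsection{Values and limits at roots of unity}

Let $\zeta$ be a root of unity of order $N\ge1$, and let $\omega(a,b)$ be the value of $w(a,b)$ at $q=\zeta$. Since $(-1)^N\zeta^{\binom N2}=-1$, the second formula for $w(a,b)$ shows that
\begin{equation}\label{anti}
 \omega(a+N,b)=\omega(a,b+N)=-\omega(a,b),\qquad\text{and so}\qquad\omega(a-3N,b+2N)=-\omega(a,b).
\end{equation}
The last translation preserves $2a+3b+d$. Its minus sign is the source of the factor $1/2$ in the following counterpart of \eqref{E1}.

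\begin{proposition}\label{value}
We have
\[
 H_p^{(k)}(\zeta)=\delta_{d,-1}-\frac12\sum_{b=0}^{2N-1}\omega(a_b,b).
\]
\end{proposition}

\begin{proof}
Let $R(b)$ be the value of $\sum_aT_N(a,b)$ at $q=\zeta$. By Definition~\ref{def}, $h_n$ is divisible by $1-q^j$ whenever $\frac12(2n+d)<j\le2n+d$. (For $k=4$, use that $1-q^n$ divides $1-q^{2n}$.) If $2n+d\ge N$, this range contains a multiple of $N$, so $h_n$ vanishes at $\zeta$. Thus \eqref{partial} gives $H_p^{(k)}(\zeta)=\delta_{d,-1}+R(0)$.

At $q=\zeta$, the coefficient $\qb Nm$ is $1$ for $m\in\{0,N\}$ and $0$ otherwise. So for fixed $b$, the left side of \eqref{key} with $L=N$ is nonzero for just two values of $a$. They differ by $N$, and the two terms cancel by \eqref{anti}. Summing \eqref{key} over $a$ therefore yields
\[
 R(b)-R(b+1)=-\omega(a_b,b).
\]
Now sum over $0\le b<2N$. The left side becomes $2R(0)$, because $R(2N)=-R(0)$ by \eqref{anti}.
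\end{proof}

\begin{example}
For $k=5$ and $N=3$, the six terms $\omega(a_b,b)$ are $-\zeta^p$, $-\zeta^p$, $\zeta^{p+2}$, $\zeta^{p+1}$, $-\zeta^{p+1}$, $-\zeta^{p+2}$. So $H_p^{(5)}(\zeta)=\zeta^p$, in agreement with $h_0+h_1=1+\zeta(1-\zeta^2)(1+\zeta+\cdots+\zeta^{p-1})$.
\end{example}

\begin{lemma}\label{abel}
If $g$ is a real quadratic polynomial with positive leading coefficient, then
\[
 \lim_{t\to0+}\sum_{j\in\Z}\sg(j)(-1)^je^{-tg(j)}=1.
\]
\end{lemma}

\begin{proof}
With $f(x)=e^{-tg(x)}$, the sum equals
\[
 f(0)+\frac12\sum_{j\text{ odd}}\sg(j)\bigl(f(j-1)-2f(j)+f(j+1)\bigr).
\]
Here $f(0)\to1$, and the sum over odd $j$ is bounded in modulus by $\int_\R|f''(x)|\,dx=O(\sqrt t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(iii)]
In \eqref{E1}, put $q=\zeta e^{-t}$ and $b=r+2Nj$ with $0\le r<2N$. Then $\sg(b)=\sg(j)$ and $a_b=a_r-3Nj$. By \eqref{anti}, we have $w(a_b,b)=\omega(a_r,r)(-1)^je^{-tg_r(j)}$, where $g_r$ is a real quadratic polynomial with leading coefficient $Q(-3N,2N)>0$. Lemma~\ref{abel} and Proposition~\ref{value} give
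\[
 \lim_{t\to0+}E_1(\zeta e^{-t})=\delta_{d,-1}-\frac12\sum_{r=0}^{2N-1}\omega(a_r,r)=H_p^{(k)}(\zeta).
\]
The claim now follows from Lemma~\ref{EF}.
\end{proof}

\subsection{Divergence of the second half}

Both the numerator and the denominator of $F_2$ in \eqref{F} decay exponentially as $q$ tends radially to $\zeta$. To compare them, we must rule out cancellation in the leading term of the numerator. The next lemma does this.

\begin{lemma}\label{nonflat}
Let $\psi\colon\Z\to\C$ be odd, periodic, and not identically zero. Then there are $\gamma\ne0$ and an integer $r\ge0$ such that $\sum_{n\ge1}\psi(n)e^{-n^2t}=(\gamma+o(1))t^r$ as $t\to0+$.
\end{lemma}

\begin{proof}
We use the following result of Lawrence and Zagier \cite[Section 3, Proposition]{LZ}. If $\psi$ is periodic with mean zero, then $L(s,\psi)=\sum_{n\ge1}\psi(n)n^{-s}$ extends to an entire function, and as $t\to0+$ there are asymptotic expansions
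\[
 \sum_{n\ge1}\psi(n)e^{-nt}\sim\sum_{r\ge0}L(-r,\psi)\frac{(-t)^r}{r!},\qquad
 \sum_{n\ge1}\psi(n)e^{-n^2t}\sim\sum_{r\ge0}L(-2r,\psi)\frac{(-t)^r}{r!}.
\]
If $J$ is a period, the first sum equals $\sum_{n=1}^{J}\psi(n)e^{-nt}/(1-e^{-Jt})$. For our $\psi$, this is a nonzero even function of $t$, holomorphic at $0$. Hence some $L(-2r,\psi)$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(iv)]
If $p=1$, exchanging $a$ and $b$ in \eqref{F} turns $F_2$ for $k=1,2,3,4,5$ into $F_1$ for $k=3,2,1,5,4$. This permutation preserves $(e_k,\ell_k)$, so $F_2=F_1$ by (ii).

Let $p\ge2$, $M=2p+1$ and $q=\zeta e^{-t}$. If $f(a+N)=-f(a)$, $s>0$ and $x\in\R$, Poisson summation gives
\begin{equation}\label{poisson}
 \sum_{a\in\Z}f(a)e^{-\frac s2(a+x)^2}=\sqrt{\frac{2\pi}s}\sum_{\nu\text{ odd}}e^{-\frac{\pi^2\nu^2}{2N^2s}}\cdot\frac1N\sum_{a=0}^{N-1}f(a)e^{-\frac{\pi i\nu(a+x)}N}.
\end{equation}
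Applied to \eqref{euler} with $s=3t$ and $x=1/6$, it shows that
\begin{equation}\label{etabound}
 (q)_\infty=O\bigl(t^{-1/2}e^{-\pi^2/(6N^2t)}\bigr).
\end{equation}
Next, $Q(a+\mu_1,b+\mu_2)=\frac M2(a+x_b)^2+\frac D{2M}(b+\mu_2)^2$ with $x_b=\frac{4b+m_1}{2M}$. Applying \eqref{poisson} to the sum over $a$ in $F_2$, we find
\begin{equation}\label{F2}
 2(q)_\infty F_2(q)=e^{tQ(\bm\mu)}\sqrt{\frac{2\pi}{Mt}}\sum_{\nu\text{ odd}}e^{-\frac{\pi^2\nu^2}{2MN^2t}}K_\nu(t),
\end{equation}
where
\[
 K_\nu(t)=\sum_{b\in\Z}\sgn(b+\mu_2)C_\nu(b)e^{-\frac{tD}{2M}(b+\mu_2)^2},\qquad
 C_\nu(b)=\frac1N\sum_{a=0}^{N-1}\omega(a,b)e^{-\frac{\pi i\nu(a+x_b)}N}.
\]
Since $|C_\nu(b)|\le1$, we have $K_\nu(t)=O(t^{-1/2})$ uniformly in $\nu$.

We claim that $C=C_1+C_{-1}$ is periodic and not identically zero. The function $f(a)=\omega(a,0)e^{-\pi ia/N}$ has period $N$. Its Fourier transform $\hat f(j)=\sum_{a\bmod N}f(a)\zeta^{aj}$ is not identically zero, and $|\hat f(2b)|=N|C_1(b)|$. From $f(a+1)=f(1)\zeta^{Ma}f(a)$ we get $|\hat f(j+M)|=|\hat f(j)|$. As $M$ is odd, $\hat f$ is nonzero at some even integer, so $C_1(b)\ne0$ for some $b$. By \eqref{anti},
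\[
 C_{\pm1}(b+N)=-e^{\mp2\pi i/M}C_{\pm1}(b).
\]
The two multipliers are distinct roots of unity. So $C$ is periodic, and $C(b)$ and $C(b+N)$ cannot both vanish. This proves the claim.

By the table, the integer $2D\mu_2$ is not divisible by $D$, so its class modulo $2D$ is disjoint from the opposite class. We may therefore define $\psi(\pm2D(b+\mu_2))=\pm C(b)$ for $b\in\Z$, and $\psi=0$ on all other integers. This function satisfies the hypotheses of Lemma~\ref{nonflat}, and hence
\[
 K_1(t)+K_{-1}(t)=\sum_{n\ge1}\psi(n)e^{-\frac{tn^2}{8DM}}=(\gamma+o(1))t^r
\]
for some $\gamma\ne0$ and $r\ge0$. The terms of \eqref{F2} with $|\nu|\ge3$ are exponentially smaller than the contribution of $\nu=\pm1$. Using \eqref{etabound}, we conclude that
\[
 |F_2(\zeta e^{-t})|\gg t^r\exp\left(\frac{\pi^2}{2N^2t}\Bigl(\frac13-\frac1M\Bigr)\right)\qquad(t\to0+).
\]
The right side tends to infinity because $M\ge5$.
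\end{proof}

\end{document}
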